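\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Cyclic polynomials on polyballs]{A short proof of the characterization of cyclic polynomials on polyballs}
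\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampat recently proved that a polynomial $P$ is cyclic in the Dirichlet-type space $\sD_s$ of a polyball in $\bC^D$ if and only if $P$ has no interior zeros and $s\le D-\kappa_*(P)$. Here $\kappa_*(P)$ is the best Frostman exponent, in the Kor\'anyi metric, of the zero set of $P$ on the distinguished boundary. We give a simpler proof of the full theorem, including the critical index.

We keep Sampat's induction on polar derivatives and replace the approximation argument that drives it. The approximants come from a single integral of Szeg\H{o} kernels at a single scale. The Cauchy--Schwarz inequality shows that this integral is nearly real, so it can be truncated by running the heat equation for a complex time. No \L{}ojasiewicz inequality or summation over scales is needed for the approximation.
\end{abstract}

\maketitle

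\section{Introduction}

\subsection{Cyclicity}

A vector is cyclic for a commuting family of operators if its images under polynomials in those operators are dense. For the shift on $H^2(\bD)$, the cyclic vectors are the outer functions \cite{Beu49}. In spaces of smoother functions, boundary zeros create a further obstruction, and in several variables this obstruction is hard to measure even for a polynomial. Sampat \cite{Sam26} recently settled the problem for polynomials on all polyballs, proving in particular a conjecture of Vavitsas and Zarvalis \cite{VZ24} for the unit ball. This article gives a simpler proof of Sampat's theorem.

\subsection{Polyball domains}

Let $\Omega=\bB_{d_1}\times\dots\times\bB_{d_r}\subset\bC^D$ be a product of Euclidean unit balls, and write $z=(z^{(1)},\dots,z^{(r)})$ for its points. Let $\Sigma$ be the product of the corresponding spheres, with normalized surface measure $\sigma$. For $s\in\bR$, the \emph{Dirichlet-type space} $\sD_s=\sD_s(\Omega)$ consists of the holomorphic functions $f$ on $\Omega$ whose homogeneous expansion $f=\sum_nf_n$ satisfies
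\[
 \|f\|_s^2=\sum_{n=0}^\infty(n+1)^s\int_\Sigma|f_n|^2\,d\sigma<\infty .
\]
Thus $\sD_0$ is the Hardy space $H^2(\Omega)$, and $\sD_{D-1}(\bB_D)$ is the Drury--Arveson space with an equivalent norm. For a polynomial $P$, let $[P]_s$ be the closure of $P\sD_s$ in $\sD_s$. We call $P$ \emph{cyclic} if $[P]_s=\sD_s$, and \emph{stable} if it does not vanish in $\Omega$. Put $E(P)=\{\eta\in\Sigma:P(\eta)=0\}$.

The Kor\'anyi metric on $\Sigma$, its balls, and the \emph{tubes} around a set $E\subset\Sigma$ are
\begin{gather*}
 \delta(\eta,\xi)=\max_k|1-\ip{\eta^{(k)},\xi^{(k)}}|^{1/2},\\
 B_t(\eta)=\{\xi\in\Sigma:\delta(\eta,\xi)<\sqrt t\},\qquad
 U_t(E)=\bigcup_{\eta\in E}B_t(\eta).
\end{gather*}

\subsection{Main results and outline of proofs}

Throughout, $0<t\le1/2$. The constants implicit in $\lesssim$ and $\asymp$ never depend on $t$ or on the points involved. We write $C_t$ for a constant that may depend on $t$.

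\begin{definition}
If $E(P)\ne\varnothing$, let $\kappa_*(P)$ be the supremum of the numbers $\kappa\ge0$ for which some probability measure $\mu$ on $E(P)$ satisfies
\begin{equation}\label{eq:frostman}
 \mu(B_t(\eta))\lesssim t^\kappa,\qquad\eta\in\Sigma.\tag{$\mu_\kappa$}
\end{equation}
If $E(P)=\varnothing$, put $\kappa_*(P)=\dim_\bR E(P)=-\infty$.
\end{definition}

The following are the two main theorems of \cite{Sam26}.

\begin{mainthm}\label{thm:A}
Let $P\not\equiv0$ and $E(P)\ne\varnothing$. The supremum $\kappa_*=\kappa_*(P)$ is attained, belongs to $\frac12\bN_0$, and is less than $D$. Moreover,
\[
 \sigma(U_t(E(P)))\asymp t^{D-\kappa_*},
\]
and every $\mu$ satisfying \eqref{eq:frostman} with $\kappa=\kappa_*$ also satisfies
\begin{equation}\label{eq:trace}
 \int|f((1-t)\eta)|^2\,d\mu(\eta)\lesssim t^{\kappa_*-D}\|f\|_0^2,
 \qquad f\in H^2(\Omega).
\end{equation}
\end{mainthm}

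\begin{mainthm}\label{thm:B}
A polynomial $P\not\equiv0$ is cyclic in $\sD_s(\Omega)$ if and only if $P$ is stable and $s\le D-\kappa_*(P)$.
\end{mainthm}

The hard part is the cyclicity in Theorem~\ref{thm:B}. As in \cite{Sam26}, we induct on the degree by showing that $[P]_s$ contains a power of the product $Q$ of the polar derivatives of $P$. For this we need a holomorphic cutoff that equals $1$ on $E(P)$ and is concentrated on the tube $U_t(E(P))$.

Integrating two Szeg\H{o} kernels over the tube gives a function $u$ with the right concentration, but $u$ is only bounded below on $E(P)$. In a real Sobolev space one would truncate $u$, replacing it by $u\,\theta(u)$, where $\theta$ is a test function with $\theta(x)=1/x$ on the relevant interval. The point of this article is that the same can be done holomorphically. If $1-v$ denotes the same integral taken over all of $\Sigma$, then
\[
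 (\im u)^2\le2\re v .
\]
On this parabolic region, the solution $H$ of the heat equation with initial value $\theta$ is bounded together with all its derivatives. The cutoff is $u\,H(u,v)$.

\begin{corollary}\label{cor:classical}
Let $P$ be stable and $m_P=\dim_\bR E(P)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $\bB_D$, the polynomial $P$ is cyclic in $\sD_s$ if and only if $m_P\le2(D-s)$. For the Drury--Arveson space this condition reads $m_P\le2$.
\item On $\bD^D$, the polynomial $P$ is cyclic in $\sD_s$ if and only if $m_P\le D-s$.
\end{enumerate}
\end{corollary}

The case of the disk goes back to Brown and Shields \cite{BS84}. The ball $\bB_2$ was treated by Kosi\'nski and Vavitsas \cite{KV23}, and the bidisk was completed by Nailwal and Zalar \cite{NZ26} after work of Torkinejad Ziarati. For $\bB_D$, the necessity of the dimension condition is in \cite{VZ24}, and sufficiency in some further cases was obtained from peak sets in \cite{VWZ26}. The only earlier proof of the general theorem that we know is the one in \cite{Sam26}.

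Several ideas below are Sampat's: the induction on polar derivatives, the map $\Psi$ that they define, the product of two Szeg\H{o} kernels integrated over a tube, the formula for $\kappa_*$ in charts, and the argument for \eqref{eq:trace}. We prove everything that we take from \cite{Sam26}, and our proof of Theorem~\ref{thm:A} is essentially a condensed version of the one there.

The new ingredient is Lemma~\ref{lem:cutoff}. In \cite[Lemma~4.2 and Proposition~4.3]{Sam26}, a high power of the kernel is integrated over all scales below $t$. The real part of the result is bounded from below by the logarithm of an auxiliary distance function. It is then exponentiated and compared with $P$ through the \L{}ojasiewicz inequality. All of these steps, and the pointwise decay estimates that they require, disappear here. Gaussian regularization at complex arguments is a classical tool (see \cite{BT81}), as is the Fourier functional calculus \cite{CF68}. We also use the device of Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{APRSS24} of raising a function to a power before dividing it by $P$.

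\subsubsection*{Disclosure of AI usage}
This article was written by Claude, an AI system.

\section{Properties of the Dirichlet-type spaces}\label{sec:properties}

\begin{enumerate}[wide,itemsep=2mm]
\item \textbf{Radial derivatives.}
Let $\cR f=\sum_nnf_n$. Recall that
\[
 \|f\|_0^2=\sup_{0<\lambda<1}\int_\Sigma|f(\lambda\zeta)|^2\,d\sigma(\zeta).
\]
If $N\in\bN$ and $0\le s\le2N$, then $(n+1)^s\le t^{-s}(1+tn)^{2N}$, and hence
\begin{equation}\label{eq:norm}
 \|f\|_s^2\lesssim t^{-s}\bigl(\|f\|_0^2+t^{2N}\|\cR^Nf\|_0^2\bigr).
\end{equation}
In particular, $f\in\sD_s$ whenever $f$ and $\cR^Nf$ are bounded.

\item \textbf{Cyclicity and products.}
Polynomials are dense in $\sD_s$ and act as bounded multipliers, and evaluations at points of $\Omega$ are bounded. So a cyclic polynomial is stable, and $P$ is cyclic as soon as $[P]_s$ contains $1$ or any other cyclic polynomial. A product of cyclic polynomials is cyclic, because $1\in[P_2]_s$ implies $P_1\in[P_1P_2]_s$. Cyclicity in $\sD_s$ implies cyclicity in $\sD_{s'}$ for $s'<s$.

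\item \textbf{Kor\'anyi balls.}
The function $|1-\ip{x,y}|^{1/2}$ satisfies the triangle inequality on a closed unit ball, and $\sigma(B_t(\eta))\asymp t^D$. See \cite[Propositions~5.1.2 and~5.1.4]{Rud80}, applied in each block. Also $|\eta-\xi|^2\le2r\,\delta(\eta,\xi)^2$ on $\Sigma$.

\item \textbf{Normalized kernels.}
The reproducing kernel of $H^2(\Omega)$ is the Szeg\H{o} kernel $S(z,\omega)=\prod_k(1-\ip{z^{(k)},\omega^{(k)}})^{-d_k}$. Put $\rho=1-t$ and
\[
 a_z(\omega)=(1-\rho^2)^{D/2}S(\rho z,\omega),\qquad z\in\overline\Omega,\ \omega\in\Sigma.
\]
We regard $a_z$ as a vector of $L^2(\sigma)$, whose norm is written $\|\cdot\|$. The reproducing property gives
\begin{equation}\label{eq:gram}
 \int_\Sigma a_z\overline{a_{z'}}\,d\sigma
 =\prod_{k=1}^r\left(\frac{1-\rho^2}{1-\rho^2\ip{z^{(k)},z'^{(k)}}}\right)^{d_k}.
\end{equation}
Thus $\|a_z\|\le1$, with equality exactly when $z\in\Sigma$. Since $|a_{\lambda\zeta}(\omega)|=|a_{\lambda\omega}(\zeta)|$ for $\zeta,\omega\in\Sigma$, we also have
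\begin{equation}\label{eq:symmetric}
 \int_\Sigma|a_{\lambda\zeta}(\omega)|^2\,d\sigma(\zeta)\le1,\qquad0\le\lambda\le1.
\end{equation}
Each factor $1-\rho\ip{z^{(k)},\omega^{(k)}}$ has modulus at least $t$, so
\begin{equation}\label{eq:kernel.derivative}
 |\partial_z^\beta a_z(\omega)|\lesssim t^{-|\beta|}|a_z(\omega)|
\end{equation}
for each multi-index $\beta$. If $z=\eta\in\Sigma$ and $\omega\in B_t(\eta)$, these factors have modulus at most $2t$, so $|a_\eta(\omega)|^2\gtrsim t^{-D}$. Hence there is $c>0$, depending only on $\Omega$, with
\begin{equation}\label{eq:mass}
 \int_{B_t(\eta)}|a_\eta|^2\,d\sigma\ge2c,\qquad\eta\in\Sigma.
\end{equation}
\end{enumerate}

\section{Theorem A: The critical exponent \texorpdfstring{$\kappa_*$}{kappa*}}

We use basic facts about semialgebraic sets from \cite[Chapter~2]{BCR98}. In particular, the dimension of such a set is the largest $m$ for which some projection onto $m$ real coordinates has an interior point. We also use the Yomdin--Gromov lemma (\cite{Gro87}; see \cite[Theorem~2.3]{PW06} or \cite[Theorem~1]{BN21}) in the following form.

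\begin{quote}
\emph{A bounded semialgebraic set of dimension $m\ge1$ is the union of the images of finitely many semialgebraic $C^2$ maps on $(0,1)^m$ whose first and second derivatives are bounded.}
\end{quote}

Call a set $\phi(V)$ a \emph{piece} if $\phi:(0,1)^m\to\Sigma$ is a $C^2$ map with bounded first and second derivatives and $V$ is a nonempty open set on which $\phi$ is an immersion. Define real-linear maps $A_x:\bR^m\to\bC^r$ by
\[
 A_xy=\bigl(\ip{d\phi^{(k)}(x)y,\phi^{(k)}(x)}\bigr)_{k=1}^r,
\]
and let $h=\max_{x\in V}\rank A_x$. We say that the piece has \emph{type} $(m,h)$. A point counts as a piece of type $(0,0)$.

Every nonempty semialgebraic set $X\subset\Sigma$ is a finite union of pieces, among which the largest $m$ is $\dim X$. Indeed, a set of dimension zero is finite. Otherwise, take the Yomdin--Gromov maps and, for each of them, let $V$ be the set where it is an immersion. The images of the complements of the sets $V$ are semialgebraic. By Sard's theorem, their projections onto $\dim X$ coordinates have measure zero. So they have smaller dimension than $X$, and we finish by induction.

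\begin{lemma}\label{lem:piece}
Let $\kappa=(m+h)/2$. A piece of type $(m,h)$ can be covered by $O(t^{-\kappa})$ sets of $\delta$-diameter $O(\sqrt t)$, and it carries a probability measure satisfying \eqref{eq:frostman}.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. The map $x\mapsto A_x$ is bounded and Lipschitz, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
 \delta(\phi(x'),\phi(x))^2=\|A_x(x'-x)\|_\infty+O(|x'-x|^2).
\end{equation}
Cut $(0,1)^m$ into $O(t^{-m/2})$ cubes of diameter at most $\sqrt t$. In each cube that meets $V$, choose $x_0\in V$. The map $A_{x_0}$ sends this cube to a set of diameter $O(\sqrt t)$ in a space of dimension at most $h$. So the cube splits into $O(t^{-h/2})$ parts whose images under $A_{x_0}$ have diameter at most $t$. If $x,x'$ lie in the same part, then
\[
 |A_x(x'-x)|\le t+\|A_x-A_{x_0}\|\,|x'-x|\lesssim t.
\]
By \eqref{eq:taylor}, the images of the parts under $\phi$ form the required cover.

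Next choose a small closed ball $K\subset V$ on which $\phi$ is bi-Lipschitz and $\rank A_x=h$. The nonzero singular values of $A_x$ are bounded below on $K$. Let $\mu$ be the image under $\phi$ of normalized Lebesgue measure on $K$. Suppose that $x,x'\in K$ and $\phi(x),\phi(x')\in B_t(\eta)$. Then $|x'-x|\lesssim|\phi(x')-\phi(x)|\lesssim\sqrt t$, so $|A_x(x'-x)|\lesssim t$ by \eqref{eq:taylor}. For fixed $x$, this confines $x'$ to a box with $h$ sides of length $O(t)$ and $m-h$ sides of length $O(\sqrt t)$. Its volume is $O(t^\kappa)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
Write $E=E(P)$ as a finite union of pieces, and let $\kappa_0$ be the largest value of $(m+h)/2$ among them. By Lemma~\ref{lem:piece}, the exponent $\kappa_0$ is admissible in \eqref{eq:frostman} and $\sigma(U_t(E))\lesssim t^{D-\kappa_0}$. Conversely, if $\mu$ is a probability measure on $E$ satisfying \eqref{eq:frostman}, then
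\[
 t^D\lesssim\int_E\sigma(B_t(\eta))\,d\mu(\eta)
 =\int_{U_t(E)}\mu(B_t(\xi))\,d\sigma(\xi)\lesssim t^\kappa\sigma(U_t(E)).
\]
This shows that $\kappa\le\kappa_0$ and, for $\kappa=\kappa_0$, gives the lower tube estimate. Thus
\begin{equation}\label{eq:kappa}
 \kappa_*=\max\tfrac12(m+h),
\end{equation}
the maximum being taken over the pieces. The restriction of $P$ to the connected manifold $\Sigma$ is real analytic and not identically zero. Hence $\sigma(U_t(E))\to\sigma(E)=0$ as $t\to0$, which forces $\kappa_*<D$.

By density, it suffices to prove \eqref{eq:trace} for polynomials $f$. The reproducing property applied to $fS(\cdot,\rho\eta)$ gives $f(\rho\eta)=\int f|a_\eta|^2\,d\sigma$, so
\[
 |f(\rho\eta)|^2\le\int_\Sigma|f|^2|a_\eta|^2\,d\sigma .
\]
The quantity $|1-\ip{\eta^{(k)},\rho\omega^{(k)}}|^{1/2}$ is at least $\sqrt t$, and it changes by at most $\sqrt t$ if $\eta$ is replaced by $\xi\in B_t(\eta)$. So $|a_\eta|\asymp|a_\xi|$ for such $\xi$. Averaging over $\xi$ and using \eqref{eq:symmetric}, we get
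\[
 \int_E|a_\eta(\omega)|^2\,d\mu(\eta)
 \lesssim t^{-D}\int_\Sigma|a_\xi(\omega)|^2\mu(B_t(\xi))\,d\sigma(\xi)
 \lesssim t^{\kappa_*-D}.
\]
The last two displays imply \eqref{eq:trace}.
\end{proof}

\section{Theorem B: Characterization of cyclicity}

Write $x\cdot y=\sum_jx_jy_j$, and let $\nabla_k$ and $\deg_k$ be the gradient and the degree in the block $z^{(k)}$. Let $P$ be stable, and suppose for now that $n_k=\deg_kP\ge1$ for every $k$. Following \cite{Sam26}, put
\[
 Q_k=n_kP-z^{(k)}\cdot\nabla_kP,\qquad Q=Q_1\cdots Q_r,\qquad
 \Psi^{(k)}=-\frac{\nabla_kP}{Q_k}.
\]
The sum of the block degrees of the \emph{polar derivative} $Q_k$ is smaller than that of $P$, because the terms of degree $n_k$ in $z^{(k)}$ cancel. The definitions give
\begin{equation}\label{eq:polar.identity}
 Q_k(z)\bigl(1-z^{(k)}\cdot\Psi^{(k)}(z)\bigr)=n_kP(z).
\end{equation}
Part (a) of the next lemma is derived in \cite{Sam26} from a theorem of Harris \cite{Har96}. We prove it directly by Laguerre's classical convexity argument.

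\begin{lemma}\label{lem:polar}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $Q_k$ is stable, $|\nabla_kP|\le|Q_k|$ on $\overline\Omega$, and $E(Q_k)\subseteq E(P)$. In particular, $\Psi=(\Psi^{(1)},\dots,\Psi^{(r)})$ maps $\Omega$ holomorphically into $\overline\Omega$.
\item If $f(z,w)$ is holomorphic near the graph of $\Psi$ and $0\le j\le N$, then
\[
 \bigl|\cR^j\bigl[Q(z)^Nf(z,\Psi(z))\bigr]\bigr|
 \lesssim\max_{|\beta|\le j}|(\partial^\beta f)(z,\Psi(z))|,\qquad z\in\Omega,
\]
with a constant independent of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix the other blocks at interior points, and call the resulting polynomial on $\bB_{d_k}$ simply $p$. For $x,y\in\bB_{d_k}$, factor
\[
 p(x+\lambda(y-x))=p(x)\prod_{i=1}^{n_k}(1-c_i\lambda),
\]
where some $c_i$ may be zero. Since $|x|<1$, the function $\lambda\mapsto|\lambda|^2-|\lambda x+y-x|^2$ is convex on $\bC$. It is positive at $1$. It is nonpositive at each $c_i$, because either $c_i=0$ or $x+(y-x)/c_i$ is a zero of $p$ and so lies outside $\bB_{d_k}$. Hence the mean of the $c_i$ is not $1$, and
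\[
 n_kp(x)+(y-x)\cdot\nabla p(x)=p(x)\Bigl(n_k-\sum_ic_i\Bigr)\ne0.
\]
In other words, $Q_k+y\cdot\nabla_kP\ne0$ on $\Omega$ for every $y\in\bB_{d_k}$. So $Q_k$ is stable and $|\nabla_kP|\le|Q_k|$. It follows that $n_k|P|\le2|Q_k|$ on $\overline\Omega$, which gives $E(Q_k)\subseteq E(P)$.

(b) Applying $\cR$ to $Q_k\Psi^{(k)}=-\nabla_kP$ shows that the components of $Q\,\cR\Psi$ are polynomials in $z$ and $\Psi$. By induction on $j$,
\[
 \cR^j\bigl[Q^Nf(z,\Psi)\bigr]=Q^{N-j}\sum_{|\beta|\le j}p_{j,\beta}(z,\Psi)\,(\partial^\beta f)(z,\Psi)
\]
with polynomials $p_{j,\beta}$ independent of $f$. Since $\Psi$ is bounded, (b) follows.
\end{proof}

We now construct the cutoff. It is a function of two points $(z,w)$ and has nothing to do with $P$. We substitute $w=\Psi(z)$ afterwards.

\begin{lemma}\label{lem:cutoff}
Let $E\subset\Sigma$ be compact, possibly empty. Put $U=U_t(E)$ and $W(z)=\|\mathbf 1_Ua_z\|\le1$. There is a function $\Phi$, holomorphic near $\Omega\times\overline\Omega$, with the following properties on $\Omega\times\overline\Omega$.
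\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\partial^\beta\Phi(z,w)|\lesssim t^{-|\beta|}W(z)$ for each multi-index $\beta$.
\item $|1-\Phi(z,w)|^2\lesssim t^{-1}\max_k|1-z^{(k)}\cdot w^{(k)}|$ whenever $(z,w)$ lies in a certain neighborhood $O$ of $\{(\eta,\bar\eta):\eta\in E\}$ in $\overline\Omega\times\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1. A nearly real function.}
The functions
\[
 u(z,w)=\int_Ua_z\overline{a_{\bar w}}\,d\sigma,\qquad
 v(z,w)=1-\int_\Sigma a_z\overline{a_{\bar w}}\,d\sigma
\]
are holomorphic near $\overline\Omega\times\overline\Omega$. On this set $|u|\le1$ and $|v|\le2$. If $z\in\Omega$, then $\|a_z\|<1$ and so $\re v>0$. By \eqref{eq:kernel.derivative} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:uv.derivative}
 |\partial^\beta u|\lesssim t^{-|\beta|}W(z),\qquad|\partial^\beta v|\lesssim t^{-|\beta|}.
\end{equation}
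Since $\int_U|a_z|^2\,d\sigma$ is real, we have $\im u=\im\int_Ua_z\overline{(a_{\bar w}-a_z)}\,d\sigma$. Both vectors $a_z$ and $a_{\bar w}$ have norm at most $1$, so
\begin{equation}\label{eq:parabola}
 (\im u)^2\le\|a_{\bar w}-a_z\|^2\le2\re v.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The heat equation.}
Let $c$ be as in \eqref{eq:mass}. Fix $\theta\in C_c^\infty(\bR)$ with $x\theta(x)=1$ on $[c,1]$, and write $\theta(x)=\int_\bR\hat\theta(\xi)e^{i\xi x}\,d\xi$, where $\hat\theta$ is a Schwartz function. Define
\[
 H(x,y)=\int_\bR\hat\theta(\xi)\,e^{i\xi x-\xi^2y}\,d\xi .
\]
This function is holomorphic for $x\in\bC$ and $\re y>0$, and $H(x,0)=\theta(x)$ for real $x$. On the convex set $\Lambda=\{(x,y)\in\bC^2:(\im x)^2\le2\re y\}$,
\[
 |e^{i\xi x-\xi^2y}|\le\exp\bigl(|\xi\im x|-\tfrac12|\xi\im x|^2\bigr)\le e^{1/2}.
\]
Differentiation only brings down powers of $\xi$. Therefore $H$ and each of its derivatives are bounded on $\Lambda$, and in particular $H$ is Lipschitz there.

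\smallskip
\noindent\textbf{Step 3. The cutoff.}
Put
\[
 \Phi=u\,H(u,v).
\]
By \eqref{eq:parabola}, the pair $(u,v)$ takes values in $\Lambda$. The chain rule and \eqref{eq:uv.derivative} give $|\partial^\beta[H(u,v)]|\lesssim t^{-|\beta|}$, and (i) follows from the Leibniz rule.

Let $O=\{\re u>c\}$. For $\eta\in E$, \eqref{eq:mass} gives $u(\eta,\bar\eta)=\int_U|a_\eta|^2\,d\sigma\ge2c$, so $(\eta,\bar\eta)\in O$. The function $xH(x,y)$ is Lipschitz on $\Lambda\cap\{|x|\le1\}$. At points of $O$, it takes the value $1$ at $(\re u,0)$. Hence, on $O$,
\[
 |1-\Phi|\lesssim|\im u|+|v|\lesssim|v|^{1/2}.
\]
Finally, by \eqref{eq:gram}, $1-v$ is a product of $D$ numbers of the form $(1-\rho^2)/(1-\rho^2z^{(k)}\cdot w^{(k)})$. Each has modulus at most $1$ and differs from $1$ by at most $|1-z^{(k)}\cdot w^{(k)}|/t$. So $|v|\le Dt^{-1}\max_k|1-z^{(k)}\cdot w^{(k)}|$, which proves (ii).
\end{proof}

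\begin{proposition}\label{prop:approximation}
If $s>0$ and $\sigma(U_t(E(P)))\lesssim t^s$, then $[P]_s$ contains a power of $Q$.
\end{proposition}

\begin{proof}
Fix an integer $N\ge s/2$ and put $M=2N+2$. Take $\Phi$ from Lemma~\ref{lem:cutoff} with $E=E(P)$, and define
\[
 F_t(z)=Q(z)^N\Phi(z,\Psi(z)),\qquad g_t=Q^N-F_t.
\]
By Lemmas~\ref{lem:polar}(b) and~\ref{lem:cutoff}(i),
\begin{equation}\label{eq:Fg}
 |\cR^jF_t|\lesssim t^{-j}W,\qquad|\cR^jg_t|\lesssim t^{-j},\qquad0\le j\le N.
\end{equation}
We show that $g_t^M\in[P]_s$ and that $g_t^M\to Q^{MN}$ weakly as $t\to0$. Since closed subspaces are weakly closed, this is enough.

\smallskip
\noindent\textbf{Step 1. Division by $P$.}
Fix $t$, and let $\varepsilon(z)=\max_k|1-z^{(k)}\cdot\Psi^{(k)}(z)|$. Suppose that $\varepsilon(z_n)\to0$ and $(z_n,\Psi(z_n))\to(\eta,w)$. Then $\eta^{(k)}\cdot w^{(k)}=1$ for every $k$, so $\eta\in\Sigma$ and $w=\bar\eta$. Moreover, $P(\eta)=0$ by \eqref{eq:polar.identity}. By compactness, therefore, $(z,\Psi(z))\in O$ whenever $\varepsilon(z)$ is small enough. Since $\Phi$ is bounded, Lemma~\ref{lem:cutoff}(ii) yields
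\[
 |1-\Phi(z,\Psi(z))|^2\le C_t\,\varepsilon(z),\qquad z\in\Omega.
\]
By \eqref{eq:polar.identity} we have $|Q|\varepsilon\lesssim|P|$, so $g_t^2/P$ is bounded on $\Omega$.

Let $j\le N$. By \eqref{eq:Fg}, the term of $\cR^j(g_t^M/P)$ in which $i$ derivatives fall on $g_t^M$ is at most
\[
 C_t\,\frac{|g_t|^{M-i}}{|P|^{j-i+1}}
 =C_t\,|g_t|^{M-2j-2+i}\,\Bigl|\frac{g_t^2}{P}\Bigr|^{j-i+1}.
\]
This is bounded because $M\ge2j+2$. Thus $g_t^M/P\in\sD_s$ by \eqref{eq:norm}, and $g_t^M\in[P]_s$.

\smallskip
\noindent\textbf{Step 2. The error.}
Put
\[
 G_t=Q^{MN}-g_t^M=F_t\sum_{i=0}^{M-1}Q^{Ni}g_t^{M-1-i}.
\]
The Leibniz rule and \eqref{eq:Fg} give $|\cR^jG_t|\lesssim t^{-j}W$ for $j\le N$. By Fubini's theorem and \eqref{eq:symmetric},
\[
 \int_\Sigma W(\lambda\zeta)^2\,d\sigma(\zeta)
 =\int_U\int_\Sigma|a_{\lambda\zeta}(\omega)|^2\,d\sigma(\zeta)\,d\sigma(\omega)
 \le\sigma(U)\lesssim t^s
\]
for $0<\lambda<1$. Hence $\|\cR^jG_t\|_0^2\lesssim t^{s-2j}$, and \eqref{eq:norm} gives $\|G_t\|_s\lesssim1$. Also $\|G_t\|_0\to0$, so the Taylor coefficients of $G_t$ tend to zero. Therefore $G_t\to0$ weakly in $\sD_s$.
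\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
Cyclic polynomials are stable, so let $P$ be stable. We no longer assume that $P$ involves every block.

\smallskip
\noindent\emph{Sufficiency.} Fix $s>0$. We claim that, on any polyball, a stable polynomial $P$ with $\sigma(U_t(E(P)))\lesssim t^s$ is cyclic in $\sD_s$. We induct on $\sum_k\deg_kP$, the claim being clear for constants.

If $P$ is not constant, delete the blocks on which it does not depend. This does not change the measure of the tubes, and the space $\sD_s$ of the smaller polyball embeds isometrically in that of the larger one. So we may assume that $\deg_kP\ge1$ for every $k$. By Lemma~\ref{lem:polar}(a), each $Q_k$ satisfies the hypothesis of the claim, so it is cyclic by induction. Hence all powers of $Q$ are cyclic. By Proposition~\ref{prop:approximation}, one of them lies in $[P]_s$, and the claim follows.

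If $E(P)=\varnothing$, the tubes are empty and the claim applies to every $s>0$. Otherwise, Theorem~\ref{thm:A} shows that it applies to $s=D-\kappa_*(P)>0$. In both cases, cyclicity passes to all smaller $s$.

\smallskip
\noindent\emph{Necessity.} Let $E(P)\ne\varnothing$ and $s>\gamma:=D-\kappa_*(P)$, and take $\mu$ from Theorem~\ref{thm:A}. Let $p_n$ be the homogeneous polynomial of degree $n$ such that $\int f\,d\mu=\ip{f,p_n}_0$ for all homogeneous $f$ of degree $n$. For an integer $L\ge2$, apply \eqref{eq:trace} to $f=\sum_{n<L}p_n$ with $t=1/L$:
\[
 \tfrac14\|f\|_0^2\le\sum_{n<L}(1-t)^n\|p_n\|_0^2
 =\int f((1-t)\eta)\,d\mu(\eta)\lesssim L^{\gamma/2}\|f\|_0.
\]
So $\sum_{n<L}\|p_n\|_0^2\lesssim L^\gamma$, and summing over dyadic blocks gives $\sum_n(n+1)^{-s}\|p_n\|_0^2<\infty$. By the Cauchy--Schwarz inequality, $f\mapsto\int f\,d\mu$ extends from the polynomials to a bounded functional on $\sD_s$. It annihilates $[P]_s$ but not the constant $1$, so $P$ is not cyclic.
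\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:classical}}]
We may assume that $E(P)\ne\varnothing$. By Theorem~\ref{thm:B} and \eqref{eq:kappa}, it suffices to show that every piece $\phi(V)\subseteq E(P)$ has $h=0$ on the ball and $h=m$ on the polydisk. On the polydisk, $|A_xy|=|d\phi(x)y|$, so $h=m$.

On the ball there is one block. At $\eta=\phi(x)$, $x\in V$, we have $\eta\cdot\nabla P(\eta)=-Q(\eta)$ and $|\nabla P(\eta)|\le|Q(\eta)|$, which forces $\nabla P(\eta)=-Q(\eta)\bar\eta$. Differentiating $P\circ\phi=0$ gives $Q(\phi(x))A_x=0$. Suppose that the open set $V'=\{x\in V:A_x\ne0\}$ is nonempty. Then $Q$ is a stable polynomial of lower degree that vanishes on $\phi(V')$. Repeating the argument on $V'$, we reach a nonzero constant that vanishes there, which is absurd.
\end{proof}

\section{Examples}

\begin{example}
Let $P=2-z_1-z_2$ on $\bD^2$. Then
\[
 Q_1=2-z_2,\qquad Q_2=2-z_1,\qquad\Psi(z)=\Bigl(\frac1{2-z_2},\frac1{2-z_1}\Bigr).
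\]
The set $E(P)$ is the single point $(1,1)$, and its tubes have measure comparable to $t^2$. So $P$ is cyclic exactly when $s\le2$, as first shown in \cite{NZ26}. The set $\{|P|<t\}\cap\Sigma$ has the larger measure $\asymp t^{3/2}$. This illustrates why the cutoff uses $u$, which sees the tube, as well as $v$, which here is governed by the size of $P$.
\end{example}

\begin{example}
The maximum in \eqref{eq:kappa} need not come from a piece of top dimension. On $\bB_4\times\bD\times\bD$, with coordinates $(z,w_1,w_2)$, consider the stable polynomials
\[
 P_1=3-\sum_{j=1}^4z_j^2-w_1-w_2,\qquad P_2=1-z_1w_1w_2.
\]
The set $E(P_1)$ consists of the points $(x,1,1)$ with $x$ a unit vector of $\bR^4$. It is a union of pieces of type $(3,0)$. The set $E(P_2)$ is the torus of points $((e^{i\alpha},0,0,0),e^{i\beta},e^{-i(\alpha+\beta)})$. In these coordinates $A(\dot\alpha,\dot\beta)=i(\dot\alpha,\dot\beta,-\dot\alpha-\dot\beta)$, so it is a union of pieces of type $(2,2)$. Thus $E(P_1P_2)$ has dimension $3$, but $\kappa_*(P_1P_2)=\max\{3/2,2\}=2$ comes from the torus. Since $D=6$, the product $P_1P_2$ is cyclic exactly when $s\le4$.
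\end{example}

\end{document}
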